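# Basic localizers of strict higher categories: the absolute Theorem A and infinite dimension

Claude

*Autonomous unpublished manuscript*

## Introduction

### General presentation

A basic localizer, in Grothendieck's sense, is a class of functors between small categories that satisfies the relative form of Quillen's Theorem A and two mild axioms. Requiring only the absolute form gives the *weak* basic localizers [Ma]. Cisinski proved that the Thomason equivalences form the smallest class of either kind [Ci].

Chiche proved that restriction is a bijection from the basic localizers of $2\text{-Cat}$ to those of $\mathrm{Cat}$, compatible with localization [Ch, Introduction, Theorem 5]. Ara deduced that a basic localizer of $2\text{-Cat}$ generated by a set is the class of weak equivalences of a combinatorial model structure [Ar]. In every dimension $n\le\infty$, Ara and Maltsiniotis proved Theorem A [AM1, AM2], Gagna showed that strict $n$-categories model homotopy types [Ga], and a recent preprint constructs the Thomason model structure [Op]. Extending the theorems of Chiche and Ara to $\infty\text{-Cat}$ is part of the programme described in [AM1].

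We improve Chiche's theorem in two directions. First, the correspondence needs only the absolute Theorem A. Second, we study the fibres of the restriction map in infinite dimension. They can be a single point or a proper class, and for finitely generated localizers we determine exactly which case occurs.

### Presentation of the results

All $n$-categories are small and strict, and all functors are strict. We write $e$ for the terminal category, $N$ for the Street nerve, and $c\backslash A$ for the oplax slice of [AM1], recalled in 1.1.2.

Given a class $\mathcal W$ of functors, call $A$ *aspherical* if $A\to e$ lies in $\mathcal W$. Call $u:A\to B$ *aspherical* if every $b\backslash A$ is.

**Definition.** Let $1\le n\le\infty$. A class $\mathcal W$ of morphisms of $n\text{-Cat}$ is a *weak basic localizer* if:

- **LF1.** It contains the identities, satisfies two out of three, and contains $r$ whenever $ri=1$ and $ir\in\mathcal W$.
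- **LF2.** Every slice $c\backslash C$ is aspherical.
- **LF3w.** Every aspherical functor lies in $\mathcal W$.

It is a *basic localizer* if moreover:

- **LF3.** A functor $A\to B$ over $C$ lies in $\mathcal W$ whenever all $c\backslash A\to c\backslash B$ do.

It is *continuous* if the union of any increasing sequence of aspherical $n$-categories is aspherical.

For a weak basic localizer $W$ of $\mathrm{Cat}$, put
$$W^{(n)}=\{u\text{ in }n\text{-Cat}\mid \Delta/Nu\in W\}.$$

**Theorem 1.** *Let $1\le n\le\infty$. The assignment $W\mapsto W^{(n)}$ and restriction are inverse order isomorphisms between the weak basic localizers of $\mathrm{Cat}$ and the continuous weak basic localizers of $n\text{-Cat}$. For finite $n$, continuity is automatic. Basic localizers correspond to basic localizers, and $W^{-1}\mathrm{Cat}\to (W^{(n)})^{-1}n\text{-Cat}$ is an equivalence.*

This is stronger than Chiche's theorem already for $n=2$ (Remark 2.3.3).

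We next drop continuity for $n=\infty$. The *envelope* of $W$ is the smallest class of homotopy types that contains the $W$-aspherical ones and:

1. is closed under homotopy colimits indexed by weakly contractible categories;
2. contains $K$ if it contains the source and the mapping cone of some map $K'\to K$;
3. contains $K$ if it contains the unreduced suspension $\Sigma K$.

**Theorem 2.** *If the envelope of $W$ contains a sphere, then $W^{(\infty)}$ is the only weak basic localizer of $\infty\text{-Cat}$ restricting to $W$. This holds in particular if some sphere is $W$-aspherical.*

**Theorem 3.** *Suppose that the elements of $W$ induce isomorphisms in the cohomology theory defined by some nonzero spectrum $E$.*

(a) *There are pairwise distinct weak basic localizers $\mathcal V_\kappa\subsetneq W^{(\infty)}$, indexed by all regular cardinals, that restrict to $W$. They are basic localizers if $W$ is.*

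(b) *The smallest weak basic localizer of $\infty\text{-Cat}$ containing $W$ is not closed under $\kappa$-filtered colimits for any $\kappa$. It is therefore not the class of weak equivalences of a combinatorial model structure. The same holds for the smallest basic localizer containing $W$.*

Thus Ara's theorem fails in infinite dimension, even for the localizer generated by the empty set.

**Corollary 4.** *Let $W$ be a basic localizer generated by functors between categories having the homotopy types of finite complexes. If some sphere is $W$-aspherical, exactly one basic localizer of $\infty\text{-Cat}$ restricts to $W$. Otherwise a proper class of them do.*

For arbitrary $W$, we do not decide the case where neither Theorem 2 nor Theorem 3 applies.

### Plan

Section 1 sets up slices and integration. Section 2 proves Theorem 1. Section 3 proves Theorems 2 and 3 and the corollary.

## 1. ∞-categorical formalism

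### 1.1. Cylinders and slices

**1.1.1.** We use the following facts from [AM3, Chapter 1 and Appendices A, B]. The Gray tensor product $\otimes$ is biclosed, with unit $e$. Let $\Gamma_p$ be the right adjoint of $[p]\otimes-$, and put $\Gamma=\Gamma_1$. Then
$$\Gamma_pC=\Gamma C\times_C\dots\times_C\Gamma C .$$
So $\Gamma C$ is an internal category over $C$, with ends $s,t:\Gamma C\to C$ and unit $\iota$. We call its composition *concatenation*.

A *transformation* $\alpha:u\Rightarrow v$, that is, an oplax transformation, is a functor $\alpha:A\to\Gamma C$ with ends $u$ and $v$. Write $x_i^-$ and $x_i^+$ for the $i$-source and $i$-target of a cell $x$. Then $\alpha$ amounts to giving, for each $j$-cell $x$, a $(j+1)$-cell
$$\alpha_x:\ \alpha_{x^+_{j-1}}*_{j-1}\cdots*_1\alpha_{x_0^+}*_0u(x)\longrightarrow v(x)*_0\alpha_{x_0^-}*_1\cdots*_{j-1}\alpha_{x^-_{j-1}},\tag{1}$$
compatibly with identities and composition. A strict transformation $[1]\times A\to C$ gives a transformation through $[1]\otimes A\to[1]\times A$.

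A $j$-cell $z$ of $\Gamma C$ consists of $sz$, $tz$ and cells $\alpha_z,\alpha_{z_i^\pm}$ as in (1). For $j\ge1$, it is an identity exactly when $sz$, $tz$ and $\alpha_z$ are. In particular, $\Gamma$ preserves $n$-categories.

**1.1.2.** For $u:A\to C$, put
$$c\backslash A=\{c\}\times_C\Gamma C\times_CA,\qquad A/c=A\times_C\Gamma C\times_C\{c\}.$$
Let $H(c,c')$ be the fibre of $(s,t)$ at $(c,c')$. By (1), it is $\mathrm{Hom}_C(c,c')$ with all cells reversed. Put $H(c_0,\dots,c_p)=\prod_iH(c_{i-1},c_i)$ and
$$B_pC=\coprod H(c_0,\dots,c_p),$$
$$E_pu=\coprod A/c_0\times H(c_0,\dots,c_p),\qquad R_pu=\coprod H(c_0,\dots,c_p)\times c_p\backslash A.$$
The sums run over sequences of objects of $C$. Concatenation and $\iota$ make these simplicial objects. Both $E_\bullet u$ and $R_\bullet u$ map to $B_\bullet C$ and are augmented to $A$.

### 1.2. Transformations and homotopy

**Definition 1.2.1.** A functor $r:A\to B$ with a section $\sigma$ is a *deformation retraction* if a zigzag of transformations joins $\sigma r$ to $1_A$. It is a *coreflection* if there is $\alpha:\sigma r\Rightarrow1_A$ with $r\alpha=1_r$. We call $A$ *contractible* if $A\to e$ is a deformation retraction.

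Since $\Gamma$ preserves limits, coreflections are stable under base change.

**Lemma 1.2.2.** *Let $u:A\to C$ be a functor, and let $a\in A$, $c\in C$ be objects.*

(a) *The functors $s:\Gamma C\to C$ and $c\backslash C\to e$ are coreflections.*

(b) *Concatenation $a\backslash(A/c)\to H(ua,c)$ is a coreflection.*

(c) *The functors $C/c\to e$ and $(c\backslash A)/a\to H(c,ua)$ are deformation retractions.*

*Proof.* The functor $\Gamma\Gamma_p$ is right adjoint to $[p]\otimes[1]\otimes-$. Monotone maps $\varphi\le\psi:[p]\to[q]$ define $[p]\otimes[1]\to[p]\times[1]\to[q]$, hence a transformation $\varphi^*\Rightarrow\psi^*$ of functors $\Gamma_qC\to\Gamma_pC$. It is natural in $C$, compatible with simplicial operators on either side, and an identity if $\varphi=\psi$.

For (a), use $(0,0)\le1_{[1]}$, then base change.

For (b), describe $a\backslash(A/c)$ as the object of pairs $(\gamma,\tau)\in\Gamma A\times\Gamma_2C$ with $s\gamma=a$, $\tau_{01}=u\gamma$ and $\tau_2=c$. The inequality $(0,0,2)\le1_{[2]}$ restricts on $\{0,1\}$ to the one just used, and is an equality on $\{0,2\}$. It therefore gives a transformation on these pairs, which the projection to $\tau_{02}$ sends to an identity. The section is $\delta\mapsto(1_a,\delta)$.

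For (c), use $1_{[1]}\le(1,1)$ and $1_{[2]}\le(0,2,2)$ in the same way. ∎

### 1.3. Integration

**1.3.1.** Let $I$ be a small category and $X:I^{op}\to n\text{-Cat}$. The $n$-category $\int X$ has objects $(i,x)$ with $x\in X_i$, and
$$\mathrm{Hom}((i,x),(j,y))=\coprod_{f:i\to j}\mathrm{Hom}_{X_i}(x,f^*y).$$
It projects to $I$. A cocone from $X$ to $A$ induces $\int X\to A$, compatibly with base change in $A$. Iterated integrals may be exchanged.

**Lemma 1.3.2.** (a) *The functor $\rho:i\backslash\int X\to X_i$, $(f,x)\mapsto f^*x$, is a coreflection, natural in $i$.*

(b) *For a morphism of diagrams $X\to Y$ and an object $y\in Y_i$,*
$$\textstyle (i,y)\backslash\int X\ \cong\ (y\backslash X_i)\times_{X_i}(i\backslash\int X).$$

*Proof.* (a) The section is $x\mapsto(1_i,x)$. The arrows $(f,1):(1_i,f^*x)\to(f,x)$ form the required strict transformation.

(b) Consider a transformation from the constant functor $(i,y)$ to $F:D\to\int Y$. Its image in $I$ is a lift $F':D\to i\backslash\int Y$ of $F$. Its components lie in the summands $\mathrm{Hom}_{Y_i}(y,f^*y')$, on which postcomposition by a cell $Fz$ is postcomposition by $\rho F'z$.

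Since the source functor is constant, the axioms of a transformation involve only this postcomposition and the compositions inside these summands. The components therefore amount to a transformation $y\Rightarrow\rho F'$. This proves the case $X=Y$, and the general case follows by base change. ∎

For a simplicial $n$-category $X$, let $\mathrm{Dec}\,X$ be its composite with $[p]\mapsto[0]\star[p]$. It is augmented to $X_0$ by the first vertex.

**Lemma 1.3.3.** *The functor $r:\int\mathrm{Dec}\,X\to X_0$ is a deformation retraction.*

*Proof.* Put $\sigma(x)=([0],s_0x)$ and $D([p],x)=([0]\star[p],s_0x)$. The inclusions of $[p]$ and $[0]$ in $[0]\star[p]$ give strict transformations $1\Rightarrow D\Leftarrow\sigma r$. ∎

## 2. From Cat to $n$-Cat

### 2.1. First properties

*Throughout 2.1, $\mathcal W$ is a weak basic localizer of $n\text{-Cat}$.*

**Lemma 2.1.1.** (a) *Coreflections are aspherical.*

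(b) *Deformation retractions lie in $\mathcal W$.*

(c) *Aspherical functors are stable under sums and under product with an $n$-category.*

(d) *If $X\to Y$ is termwise aspherical, then $\int X\to\int Y$ is aspherical. In particular, $\int X\to I$ is aspherical if all $X_i$ are.*

*Proof.* By LF1, a retract of an aspherical object is aspherical.

If $A\to B$ is a coreflection, so are $b\backslash A\to b\backslash B$ and $b\backslash B\to e$. Concatenation then gives a transformation from a constant functor $z$ to the identity of $b\backslash A$. This makes $b\backslash A$ a retract of $z\backslash(b\backslash A)$, and (a) follows.

Hence $s$, $\iota$ and $t$ lie in $\mathcal W$. So one end of a transformation lies in $\mathcal W$ exactly when the other does, and LF1 gives (b).

In (c), the case of sums is clear. For products, use the coreflection $(b\backslash A)\times(d\backslash D)\to b\backslash A$. For (d), Lemma 1.3.2 gives a coreflection $(i,y)\backslash\int X\to y\backslash X_i$. ∎

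Put $TC=\int B_\bullet C$. If $C$ is a $k$-category with $2\le k<\infty$, then $TC$ is a $(k-1)$-category. For $k=2$, this construction and the shift argument below are, up to duality, those of del Hoyo and Chiche [Ch, §3.4]. For nerves in higher dimensions, compare [AM4].

**Proposition 2.1.2.** *For $u:A\to C$, the functor $\int E_\bullet u\to A$ is aspherical. There is a natural span of aspherical functors*
$$\textstyle C\longleftarrow\int E_\bullet1_C\longrightarrow TC.\tag{2}$$

*Proof.* We have $a\backslash\int E_\bullet u=\int a\backslash E_\bullet u$. By Lemmas 1.2.2(b) and 2.1.1, this maps aspherically to the integral of
$$[p]\mapsto\coprod H(ua,c_0,\dots,c_p).$$
That integral is the summand of $\int\mathrm{Dec}\,B_\bullet C$ over $ua\in B_0C$, so it is contractible by Lemma 1.3.3. The right arrow of (2) is aspherical because each $C/c_0$ is contractible. ∎

**Corollary 2.1.3.** *If every $A/c$ is aspherical, then $u:A\to C$ lies in $\mathcal W$.*

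*Proof.* Both $\int E_\bullet u$ and $\int E_\bullet1_C$ map aspherically to $TC$. So the functor between them lies in $\mathcal W$, and it covers $u$. Apply Proposition 2.1.2. ∎

### 2.2. Nerves

**2.2.1.** A *Thomason equivalence* is a functor whose nerve is a weak equivalence. We call $C$ *weakly contractible* if $NC$ is. Here $(NC)_p=\mathrm{Hom}(\mathcal O_p,C)$, where the oriental $\mathcal O_p$ is a finite $p$-category. The functor $N$ preserves limits, sums and filtered colimits. We use the following results.

- Thomason equivalences form a basic localizer of $\infty\text{-Cat}$. The identity of $\mathcal O_p$ is joined to a constant functor by a transformation [AM2, §5].
- Every weak basic localizer of $\mathrm{Cat}$ is invariant under passage to opposite categories [Ma, §1.1]. So our use of under-slices gives Grothendieck's notion. Basic localizers are stable under sums and finite products [Ma, 2.1.3, 2.1.4].
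- Every weak basic localizer of $\mathrm{Cat}$ contains the Thomason equivalences [Ci, Theorem 6.1.18].

We also use the classical natural weak equivalences from $N(\Delta/X)$ and $N((\Delta/X)^{op})$ to a simplicial set $X$.

The next lemma is Thomason's homotopy colimit theorem for diagrams of $\infty$-categories.

**Lemma 2.2.2.** *There is a natural zigzag of weak equivalences between $N\int X$ and $\operatorname{hocolim}_iNX_i$, compatible with cocones.*

*Proof.* Consider
$$\textstyle N\int X\longleftarrow\operatorname{hocolim}_iN(i\backslash\int X)\longrightarrow\operatorname{hocolim}_iNX_i.$$
The right arrow is a weak equivalence by Lemma 1.3.2. For the left one, fix the simplicial degree of $N$. The fibre over a simplex whose first vertex lies over $j$ is the nerve of $(I/j)^{op}$, which is contractible. The bisimplicial lemma finishes the proof. ∎

**Proposition 2.2.3.** *For $u:A\to C$, the map $\operatorname{hocolim}_pNR_pu\to NA$ is a weak equivalence.*

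*Proof.* By Lemma 2.2.2 and Corollary 2.1.3, it suffices to show that each $\operatorname{hocolim}_pN(R_pu/a)$ is weakly contractible. By Lemma 1.2.2(c), we may replace $R_pu/a$ with $\coprod H(c_0,\dots,c_p,ua)$. This simplicial object, augmented to $e$, has an extra degeneracy. ∎

**2.2.4.** Let $\tau_j$ be left adjoint to $j\text{-Cat}\subset\infty\text{-Cat}$. Each $\tau_j\mathcal O_p$, $j\geq1$, is contractible. Indeed, the contraction of $\mathcal O_p$ gives a functor to the $j$-category $\Gamma\tau_j\mathcal O_p$, and this factors through $\tau_j\mathcal O_p$.

For $1\le k\le\infty$, let $\mathbb O_k$ be the full subcategory on the $\tau_j\mathcal O_p$ with $j$ finite and $1\le j\le k$. For a $k$-category $C$, put $I_kC=(\mathbb O_k/C)^{op}$. Let $Z_kC$ be the integral of $(M\to C)\mapsto M$. We obtain a natural span
$$I_kC\longleftarrow Z_kC\longrightarrow C.\tag{3}$$

**Proposition 2.2.5.** *The left arrow of (3) is aspherical for every weak basic localizer. The slices $c\backslash Z_kC$ are weakly contractible.*

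*Proof.* The first assertion follows from Lemma 2.1.1(d). For any $D\to C$, consider
$$\operatorname{hocolim}_{M\to C}N(M\times_CD)\to ND.$$
In degree $q$, its fibre over a simplex is the nerve of the category of factorizations $\mathcal O_q\to M\to C$ of the image of that simplex. This category has the initial object $\tau_k\mathcal O_q$, where $\tau_\infty=1$. So the map is a weak equivalence. Take $D=c\backslash C$ and use Lemma 2.2.2. ∎

### 2.3. The correspondence

**Proposition 2.3.1.** *The class $W^{(n)}$ is a continuous weak basic localizer restricting to $W$. It is a basic localizer if $W$ is.*

*Proof.* By 2.2.1, membership of $u$ in $W^{(n)}$ depends only on $Nu$ up to weak equivalence of arrows. The class contains the Thomason equivalences and restricts to $W$. Axioms LF1 and LF2 follow.

Put $PA=(\Delta/NA)^{op}$. By Lemma 2.2.2 and Proposition 2.2.3, the nerve of the category $\int PR_\bullet u$ is naturally weakly equivalent to $NA$, for $u:A\to C$.

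Suppose that every $c\backslash A$ is aspherical. The slice of $PR_pu\to PB_pC$ under a $q$-simplex is
$$\big(\Delta/(\Delta^q\times N(c_p\backslash A))\big)^{op},$$
which is $W$-aspherical. Lemma 2.1.1(d), applied in $\mathrm{Cat}$, shows that $\int PR_\bullet u\to\int PB_\bullet C$ lies in $W$. The same holds with $1_C$ in place of $u$. Hence $\int PR_\bullet u\to\int PR_\bullet1_C$ lies in $W$, and $u\in W^{(n)}$. This proves LF3w.

Suppose that $W$ is basic and that $A\to B$ over $C$ satisfies the hypothesis of LF3. By stability under sums and products, each $PR_p(A\to C)\to PR_p(B\to C)$ lies in $W$. So does the integral, by LF3 in $\mathrm{Cat}$ and Lemma 1.3.2(a). Thus $A\to B$ lies in $W^{(n)}$.

Finally, let $C=\bigcup C_k$ be an increasing union of aspherical objects. Then $\int C_k\to C$ is a Thomason equivalence, and $\int C_k\to\mathbb N^{op}$ is aspherical. So $C$ is aspherical. ∎

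Write $C_{\le k}$ for the largest sub-$k$-category of $C$.

**Proposition 2.3.2.** *Let $\mathcal W$ be a weak basic localizer of $n\text{-Cat}$ restricting to $W$. It agrees with $W^{(n)}$ on $k\text{-Cat}$ for every finite $k\le n$. For $n=\infty$, the following are equivalent:*

(i) $\mathcal W=W^{(\infty)}$;

(ii) *$\mathcal W$ is continuous;*

(iii) *every weakly contractible $\infty$-category is $\mathcal W$-aspherical.*

*Proof.* By (2), a functor $u$ lies in a weak basic localizer exactly when $Tu$ does. The first assertion follows by induction on $k$.

Condition (i) implies (ii) and (iii) by Proposition 2.3.1. Conversely, we have
$$c\backslash Z_\infty C=\bigcup_k c\backslash Z_k(C_{\le k}),$$
where the slices on the right are taken relative to $C_{\le k}$. Each of them is a weakly contractible $k$-category, hence aspherical by the first assertion. So either (ii) or (iii) makes both arrows of (3) aspherical for $k=\infty$. Then $u\in\mathcal W$ exactly when $I_\infty u\in W$. The same description holds for $W^{(\infty)}$. ∎

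*Proof of Theorem 1.* Only the assertion on localizations remains. For a category $A$, the functor $\Delta/NA\to A$ is a natural Thomason equivalence. For an $n$-category $C$, we have natural Thomason equivalences
$$C\leftarrow Z_nC\to I_nC\leftarrow\Delta/NI_nC\leftarrow\Delta/NZ_nC\to\Delta/NC.$$
So $\Delta/N(-)$ induces a quasi-inverse to the inclusion. ∎

**Remark 2.3.3.** For $n=2$, our slices are Chiche's lax op-slices. If every $\mathrm{Hom}_A(z,a)$ has an initial object, then $A$ is a retract of $z\backslash A$. Conversely, every slice $c\backslash C$ has such an object $z$. So LF1–LF3 amount to one of the equivalent axiom systems of [Ch, §3.1].

The weak notion is strictly wider. Take the functors inducing bijections on free homotopy classes of maps from all finite complexes. This class satisfies LF1, contains the Thomason equivalences, and has only weakly contractible aspherical objects. It is therefore a weak basic localizer. It contains $BG'\to BG$, where $G$ is the finitary symmetric group on $\mathbb N$ and $G'$ is the stabilizer of $0$ ([MMS, Proposition 4.1]; see also [AC, §2]). It does not contain the wedge of this map with a circle, because for $g\notin G'$ the element $gt$ of $G*\langle t\rangle$ is not conjugate into $G'*\langle t\rangle$. So LF3 fails.

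## 3. Basic localizers of ∞-Cat

### 3.1. Desuspension

*Throughout 3.1, $\mathcal W$ is a weak basic localizer of $\infty\text{-Cat}$ restricting to $W$. We use Lemma 2.1.1 without comment.*

Write $\langle X_1\leftarrow X_0\to X_2\rangle$ for the integral of a span. Put
$$\mathrm{Cone}(X\to X')=\langle e\leftarrow X\to X'\rangle,\qquad\Sigma X=\mathrm{Cone}(X\to e).$$

**Lemma 3.1.1.** (a) *The functor $\langle X=X\to X'\rangle\to X'$ is aspherical. In particular, $\mathrm{Cone}(1_X)$ is aspherical.*

(b) *If $X_0$ and $X_1$ are aspherical, then $\langle X_1\leftarrow X_0\to X_2\rangle$ is aspherical exactly when $X_2$ is.*

(c) *If $r:X'\to X$ has a section, and $\Sigma X$ and $\Sigma X'$ are aspherical, then so is $\mathrm{Cone}(r)$.*

(d) *Let $X_\bullet$ be simplicial. If $X_0$ and all $\Sigma X_p$ are aspherical, then so is $\int X_\bullet$.*

*Proof.* (a) Collapsing the two legs in turn shows that this functor is a deformation retraction. Its base change to $x\backslash X'$ has the same form, so its slices are aspherical.

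(b) Use the aspherical functors
$$\langle X_1\leftarrow X_0\to X_2\rangle\to\langle e\leftarrow X_0\to X_2\rangle\leftarrow\langle X_0=X_0\to X_2\rangle\to X_2.$$

(c) The section defines $D=\langle\Sigma X\leftarrow\mathrm{Cone}(1_X)\to\mathrm{Cone}(r)\rangle$. Exchanging the integrals gives
$$D=\big\langle\langle e=e=e\rangle\leftarrow\langle X=X\to X'\rangle\to\langle e\leftarrow X=X\rangle\big\rangle.$$
By (a), this maps aspherically to $\Sigma X'$. Now apply (b) to the first description of $D$.

(d) The face $d_0:X_{p+1}\to X_p$ has a section, so its cone is aspherical by (c). The integral of these cones is therefore aspherical. It equals
$$\textstyle\langle\Delta\leftarrow\int\mathrm{Dec}\,X\to\int X\rangle.$$
Conclude by Lemma 1.3.3 and (b). ∎

**3.1.2.** Put $K\circledast X=\langle K\leftarrow K\times X\to X\rangle$. This symmetric operation preserves aspherical functors in each variable. Since $e\circledast X=\mathrm{Cone}(1_X)$, the object $K\circledast X$ is aspherical if either factor is.

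For a diagram $K_\bullet$ over a weakly contractible category $I$, the functor
$$\textstyle\int(K_i\circledast X)=\langle\int K_\bullet\leftarrow(\int K_\bullet)\times X\to I\times X\rangle\longrightarrow(\int K_\bullet)\circledast X\tag{4}$$
is aspherical.

Define the telescope and the *tail* of $C$ by
$$\textstyle\mathrm{Tel}\,C=\int_{k\in\mathbb N^{op}}C_{\le k},\qquad YC=\mathrm{Cone}(\mathrm{Tel}\,C\to C).$$

**Lemma 3.1.3.** *A zigzag of aspherical functors joins $YC$ to $\int YB_\bullet C$.*

*Proof.* Pushing the fibre at $0$ into the fibre at $1$ is a coreflection $\mathrm{Tel}\,C\to\int_{k\ge1}C_{\le k}$ over $C$. Now apply (2) termwise. This joins the arrow $\mathrm{Tel}\,C\to C$, by termwise aspherical morphisms, to $\int_{k\ge1}T(C_{\le k})\to TC$.

Since $B_p(C_{\le k})=(B_pC)_{\le k-1}$, the last arrow is the integral over $\Delta$ of the arrows $\mathrm{Tel}\,B_pC\to B_pC$. Take cones, and use the aspherical functor $\Delta\to e$ at the apex. ∎

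*Proof of Theorem 2.* Let $\mathcal K$ be the class of small categories $K$ such that $K\circledast YC$ is aspherical for every $C$.

Membership in $\mathcal K$ depends only on the homotopy type. Indeed, fix $X$ and consider the Thomason equivalences $f$ of $\mathrm{Cat}$ with $f\circledast X\in\mathcal W$. This class satisfies LF1 and contains every functor with weakly contractible slices. It is thus a weak basic localizer, and by Cisinski's theorem it contains all Thomason equivalences.

The class $\mathcal K$ contains the $W$-aspherical categories. We check the three closure conditions defining the envelope.

Condition 1 follows from (4) and Lemma 2.2.2.

For condition 2, formula (4) compares $\mathrm{Cone}(K'\to K)\circledast X$ with
$$\langle e\circledast X\leftarrow K'\circledast X\to K\circledast X\rangle,$$
and Lemma 3.1.1(b) applies.

For condition 3, suppose that $\Sigma K\in\mathcal K$, and put $X_p=K\circledast YB_pC$. The same comparison, for $K\to e$, shows that each $\Sigma X_p$ is aspherical. Since $B_0C$ is discrete, $YB_0C$ is a weakly contractible category, so $X_0$ is aspherical. By Lemma 3.1.1(d), $\int X_\bullet$ is aspherical. By (4) and Lemma 3.1.3, so is $K\circledast YC$. Hence $K\in\mathcal K$.

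Thus $\mathcal K$ contains the envelope, hence a sphere, hence $\varnothing$ by repeated desuspension. This means that every $YC$ is aspherical.

Now let $C$ be weakly contractible. By Propositions 2.2.5 and 2.3.2, the functors
$$\textstyle\mathrm{Tel}\,C\to\int_{k\ge1}C_{\le k}\leftarrow\int_{k\ge1}Z_k(C_{\le k})\to\int_{k\ge1}I_k(C_{\le k})$$
lie in $\mathcal W$ and are Thomason equivalences. As $\mathrm{Tel}\,C\to C$ is a Thomason equivalence, the last term is a weakly contractible $1$-category. So $\mathrm{Tel}\,C$ is aspherical. Lemma 3.1.1(b), applied to $YC$, shows that $C$ is aspherical. Proposition 2.3.2 gives $\mathcal W=W^{(\infty)}$. ∎

**Example 3.1.4.** Theorem 2 can apply when no sphere is aspherical. Let $W$ be the smallest basic localizer for which the rational sphere $S^3_{\mathbb Q}$ and the Moore spaces $M(\mathbb Z/p,p)$, for all primes $p$, are aspherical. Its elements induce isomorphisms on $H^i(-;\mathbb Z/p)$ for $i<p$, so no sphere is aspherical. The envelope contains every $M(\mathbb Z/p,2)$, hence $M(\mathbb Q/\mathbb Z,2)$. It then contains $S^3$, by the cofibre sequence $M(\mathbb Q/\mathbb Z,2)\to S^3\to S^3_{\mathbb Q}$.

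### 3.2. Probes

**3.2.1.** Steiner's complex $\lambda C$ has a generator $[x]$ in degree $j$ for each $j$-cell $x$, with
$$[x*_iy]=[x]+[y],\qquad d[x]=[x^+_{j-1}]-[x^-_{j-1}].$$
Identities have class zero. The functor $\lambda$ preserves colimits and is monoidal [AM3, Chapter 2 and Appendix A]. A transformation $\alpha$ induces the chain homotopy $[x]\mapsto[\alpha_x]$.

Call $M$ *directed* if any cells $x_1,\dots,x_r$ of the same positive dimension with $\sum d[x_i]=0$ are all identities. In a directed $M$, every cycle of consecutive cells consists of identities. In particular $H(x,x)=e$. Subobjects and finite products of directed objects are directed.

For $J\subset\{0,\dots,p\}$, let $K_p^JM$ be obtained from $[p]\otimes M$ by collapsing $\{i\}\otimes M$ to the discrete set $\pi_0M$ for each $i\in J$. It carries universal functors $v_0,\dots,v_p$ from $M$ and transformations $\alpha^i:v_{i-1}\Rightarrow v_i$.

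Every $j$-cell of $K_p^JM$ is a composite of *generators* $v_i(x)$ and $\alpha^i_x$ of dimension at most $j$, and of their identities. Indeed, by (1) these composites form a sub-$\infty$-category, which receives the universal data.

**Lemma 3.2.2.** *Let $M$ be directed.*

(a) *Both $\Gamma M$ and $K_p^JM$ are directed.*

(b) *If $M$ has at most $b$ cells of dimension $\le j$, every $j$-cell of $K_p^JM$ is given by an expression in the generators whose length is bounded in terms of $p,j,b$.*

*Proof.* (a) Suppose that $\sum d[z_a]=0$ in $\lambda\Gamma M$. Then all $sz_a$ and $tz_a$ are identities. The chain homotopy $h[z]=[\alpha_z]$ satisfies $dh+hd=t-s$, so $\sum d[\alpha_{z_a}]=0$. Hence all $\alpha_{z_a}$ are identities, and so are the $z_a$.

As a graded group, $\lambda K_p^JM$ is the sum of one copy of $\lambda M$ or $\lambda\pi_0M$ for each vertex of $[p]$, and of $p$ shifted copies of $\lambda M$. The class of a non-identity $j$-cell is a nonempty sum of classes of non-identity $j$-dimensional generators. So it suffices to show that no such sum has zero boundary. Suppose that one does.

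If $j\ge2$, project its boundary to the $i$-th shifted copy. This gives $\sum d[x]=0$, the sum running over the terms $\alpha^i_x$. Directedness excludes such terms. If $j=1$, the linear form $[v_i(x)]\mapsto i$, applied to the boundary, counts the terms $\alpha^i_x$, so again there are none. Projecting to the vertex summands now excludes the terms $v_i(x)$. The sum is thus empty, a contradiction.

(b) We induct on $j$, the case $j=0$ being clear. By induction, the number of $(j-1)$-cells is bounded. By the exchange laws, a non-identity $j$-cell is a $*_{j-1}$-composite of non-identity cells, each of which is a generator whiskered by at most $2(j-1)$ cells of lower dimension. By directedness, the intermediate $(j-1)$-cells are distinct. This bounds the number of factors. ∎

**Definition 3.2.3.** Fix a regular cardinal $\kappa$. A *probe* of $C$ is a sequence of functors $(M_m\to C)_{m\ge1}$ such that:

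- each $M_m$ is directed and has at most $\kappa$ cells;
- for each $j$, there are an integer $b$ and a finite set $F$ of cells of $C$ such that, for all large $m$, the cells of $M_m$ of dimension $\le j$ number at most $b$ and are sent into $F$.

With sequences of functors over $C$ as morphisms, probes form an essentially small category $\mathcal P(C)$. A probe of $u:A\to C$ is a sequence of functors $M_m\to M'_m$ over $u$ whose sources and targets are probes of $A$ and $C$. These form a category $\mathcal P(u)$.

**Lemma 3.2.4.** *The termwise functors*
$$\Gamma:\mathcal P(C)\to\mathcal P(\Gamma C),\qquad R_p:\mathcal P(u)\to\mathcal P(R_pu),\qquad\mathrm{source}:\mathcal P(u)\to\mathcal P(A)$$
*are well defined and have left adjoints.*

*Proof.* For $v:M\to M'$, the object $R_pv$ embeds in $(\Gamma M')^{p+1}\times M$. A $j$-cell of $\Gamma M'$ is a tuple of bounded length of cells of dimension $\le j+1$. With Lemma 3.2.2(a), this shows that the three functors preserve probes.

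Before imposing the probe conditions, their left adjoints are
$$M\mapsto K_1^\varnothing M,\qquad M\mapsto\big(v_{p+1}:M\to K_{p+1}^{\{0,\dots,p\}}M\big),\qquad M\mapsto1_M.$$
These also preserve probes, by Lemma 3.2.2. For the condition on images, note that for large $m$ the generators of dimension $\le j$ map into a fixed finite set. Expressions of bounded length in that set take finitely many values. ∎

### 3.3. A stable invariant

**3.3.1.** Limits and colimits of spectra are taken in the $(\infty,1)$-category of spectra. For any sequence $M=(M_m)$ of $\infty$-categories, put
$$\Phi(M)=\operatorname*{colim}_r\ \prod_{m\ge r}\ \prod_{i\in\kappa}\Sigma^{-m}\Sigma^\infty_+NM_m .$$
As a functor of the sequence of spaces $(NM_m)$, it preserves finite colimits and ignores any finite number of terms. Put
$$\Psi(C)=\operatorname*{colim}_{M\in\mathcal P(C)}\Phi(M).$$
This is the left Kan extension of $\Phi$ along the opfibration with fibres $\mathcal P(C)$. So $\Psi$ is a functor, and $\Phi(M)\to\Psi(C)$ is natural in the pair $(C,M)$.

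**Proposition 3.3.2.** (a) *$\Psi$ sends deformation retractions to equivalences.*

(b) *$\Psi$ preserves sums.*

(c) *For $u:A\to C$, the map $\operatorname{colim}_p\Psi(R_pu)\to\Psi(A)$ is an equivalence.*

(d) *$\Psi(\int X)\simeq\operatorname{colim}_i\Psi(X_i)$, naturally in $(I,X)$ and compatibly with cocones.*

*Proof.* We use that restriction along a right adjoint does not change colimits [Lu, 4.1.3.1].

(a) By Lemma 3.2.4, $\Psi(\iota)$ is the colimit over $\mathcal P(C)$ of the equivalences $\Phi(M)\to\Phi(\Gamma M)$. Hence $\Psi(s)\simeq\Psi(t)$, and the two ends of a transformation induce homotopic maps.

(b) A probe $M$ of $\coprod C_i$ eventually lies over a fixed finite set of summands. So $\Phi(M)\simeq\bigoplus_i\Phi(M|_{C_i})$. Restriction to $C_i$ is right adjoint to the inclusion of $\mathcal P(C_i)$, and the claim follows on taking colimits.

(c) By Lemma 3.2.4, the map is the colimit, over probes $v:M\to M'$ of $u$, of the maps
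$$\operatorname{colim}_p\Phi(R_pv)\to\Phi(M).$$
Let $R^\circ_qv_m\subset R_qv_m$ consist of the summands with $c_0,\dots,c_q$ distinct. These form a semisimplicial object. Since $M'_m$ is directed, equal objects in a nonempty summand occur in consecutive blocks, and $H(c,c)=e$. Therefore
$$R_pv_m=\coprod_{[p]\twoheadrightarrow[q]}R_q^\circ v_m,$$
that is, $R_\bullet v_m$ is obtained from $R^\circ_\bullet v_m$ by freely adding degeneracies. These sums are finite, so the same holds after applying $\Phi$. We may thus compute both colimits semisimplicially, using $R^\circ_\bullet$.

For large $m$, the number of objects of $M'_m$ is at most some fixed $b$, so $R_q^\circ v_m$ is empty for $q\ge b$. The colimit is then indexed by one finite category with finite nerve, and commutes with $\Phi$. Conclude by Proposition 2.2.3 for each $v_m$.

(d) Apply (c) to $\int X\to I$. By (a), (b) and Lemma 1.3.2(a), the resulting simplicial spectrum is equivalent to $\bigoplus_{i_0\to\dots\to i_p}\Psi(X_{i_p})$. This is the Bousfield–Kan formula for the colimit. ∎

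Fix a nonzero spectrum $E$. Let $\mathcal U_\kappa$ be the class of functors $u$ such that $\Psi(D\times u)$ is an $E^*$-isomorphism for every $\infty$-category $D$.

**Proposition 3.3.3.** *The class $\mathcal U_\kappa$ is a basic localizer of $\infty\text{-Cat}$ containing the $E^*$-isomorphisms of $\mathrm{Cat}$.*

*Proof.* LF1 is clear, and LF2 follows from Proposition 3.3.2(a). For LF3, use (b), (c) and
$$R_p(D\times A\to C)=\coprod H(c_0,\dots,c_p)\times D\times c_p\backslash A.$$
For a small category $K$, part (d) gives a natural equivalence $\Psi(D\times K)\simeq\Psi(D)\wedge\Sigma_+^\infty NK$. Smashing with a spectrum preserves $E^*$-isomorphisms. ∎

### 3.4. Separating the localizers

**3.4.1.** For a set $S$, let $G_S$ be the free $\infty$-category on the following globular set. It has cells $x_j^-,x_j^+$ in each dimension $j\ge0$, and cells $y_{m,i}$ in dimension $m\ge1$ for $i\in S$. Each of these cells of dimension $j\ge1$ goes from $x^-_{j-1}$ to $x^+_{j-1}$. No two are composable, so they are the only non-identity cells of $G_S$.

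For a regular cardinal $\mu$, order its subsets of cardinality $<\mu$ by reverse inclusion, and let
$$\textstyle u_\mu:\int_{S\subset\mu,\ |S|<\mu}G_S\longrightarrow G_\mu .$$
This is a Thomason equivalence by Lemma 2.2.2.

**Lemma 3.4.2.** *If $\mu>\kappa$, then $u_\mu\in\mathcal U_\kappa$.*

*Proof.* A probe has at most $\kappa$ cells in all. So $\mathcal P(D\times G_\mu)$ is the filtered union of the categories $\mathcal P(D\times G_S)$, and $\Psi(D\times G_\mu)\simeq\operatorname{colim}_S\Psi(D\times G_S)$. Apply Proposition 3.3.2(d). ∎

**Lemma 3.4.3.** *The functor $u_\kappa$ does not lie in $\mathcal U_\kappa$.*

*Proof.* Let $M_m\subset G_\kappa$ be generated by $x_m^-$ and all $y_{m,i}$. It is directed, because its non-identity $j$-cells all have the same nonzero boundary in a free abelian group. Below dimension $m$ its only non-identity cells are the $x_j^\pm$. So $M=(M_m)$ is a probe.

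Let $O_{m,i}\subset M_m$ be generated by $x_m^-$ and $y_{m,i}$, and let $D_m$ be generated by $x_m^-$. By (2) and Lemma 2.2.2, the nerve of each is the suspension of the nerve of its $H(x_0^-,x_0^+)$. Induction on $m$ gives $NO_{m,i}\simeq S^m$ and $ND_m\simeq *$.

There is a retraction $G_\kappa\to O_{m,i}$. It sends the other non-identity $j$-cells to $x_j^-$ for $j\le m$, and higher cells to identities. If $i\notin S$, it sends $G_S$ into $D_m$. Writing $\mathbb S$ for the sphere spectrum, we obtain
$$\varepsilon_{m,i}:\mathbb S\to\Sigma^{-m}\Sigma_+^\infty NM_m,\qquad\delta_{m,i}:\Sigma^{-m}\Sigma_+^\infty NG_\kappa\to\mathbb S.$$
Their composite is the identity, and $\delta_{m,i}$ is null on $G_S$ when $i\notin S$.

The family $(\varepsilon_{m,i})$ defines $\xi:\mathbb S\to\Phi(M)\to\Psi(G_\kappa)$. Put $Q=\operatorname{colim}_r\prod_{m\ge r}\mathbb S$. There is a natural map from $\Psi(C)$ to the value of $\Phi$ on the constant sequence $C$. Following it by the $i$-th projection and by $(\delta_{m,i})_m$ gives
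$$\delta_i:\Psi(G_\kappa)\to Q.$$
This map is null on $\Psi(G_S)$ when $i\notin S$. The composite $\delta_i\xi$ is the diagonal $\mathbb S\to Q$. Being a filtered colimit of split monomorphisms, the diagonal is injective in every homology theory.

Let $L$ be the cofibre of $\Psi(u_\kappa)$. Then $\xi:\mathbb S\to L$ is also injective in every homology theory $F_*$. Indeed, suppose that $f\in F_*\mathbb S$ maps to zero. By Proposition 3.3.2(d), $\xi_*f$ comes from some $F_*\Psi(G_S)$ with $|S|<\kappa$. Choosing $i\notin S$ gives $(\delta_i\xi)_*f=0$, so $f=0$.

It follows that $H\mathbb Q$ is a retract of $L\wedge H\mathbb Q$. The Moore spectrum $\mathbb S/p$ has finite homotopy groups, so it is its own double Brown–Comenetz dual [BC]. Hence there is a spectrum $F$ with
$$[X,\mathbb S/p]\cong\mathrm{Hom}(F_0X,\mathbb Q/\mathbb Z)$$
naturally in $X$. The map $\mathbb S/p\to L\wedge\mathbb S/p$ is injective on $F_0$, so it has a retraction.

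If $u_\kappa$ were in $\mathcal U_\kappa$, we would have $E^*L=0$. Then $E^*$ would vanish on $H\mathbb Q$ and on every $\mathbb S/p$, hence on the Moore spectrum of $\mathbb Q/\mathbb Z$, hence on $\mathbb S$. This contradicts $E\ne0$. ∎

*Proof of Theorem 3.* (a) Put $\mathcal V_\kappa=W^{(\infty)}\cap\mathcal U_\kappa$. By Propositions 2.3.1 and 3.3.3, it is a weak basic localizer restricting to $W$, and it is basic if $W$ is. It omits the Thomason equivalence $u_\kappa$ and contains $u_\mu$ for every regular $\mu>\kappa$. So these classes are pairwise distinct and strictly contained in $W^{(\infty)}$.

(b) Either smallest localizer is contained in every $\mathcal U_\kappa$, so it contains no $u_\kappa$. But $u_\kappa$ is the $\kappa$-filtered colimit of the functors
$$\textstyle\int_{S\subset S'}G_S\to G_{S'},\qquad S'\subset\kappa,\ |S'|<\kappa.$$
These are coreflections by Lemma 1.3.2(a), so they lie in every weak basic localizer. Finally, the weak equivalences of a combinatorial model category are closed under $\kappa$-filtered colimits for all sufficiently large regular $\kappa$ [Du, Proposition 7.3]. ∎

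### 3.5. Finitely generated localizers

*Proof of Corollary 4.* If a sphere is aspherical, apply Theorem 2. Suppose that none is.

Consider the finite spectra having a suspension of the form $\Sigma^\infty K$, with $K$ a $W$-aspherical pointed finite complex. They form a thick subcategory $\mathcal T$. Indeed, maps and homotopies between finite spectra are realized after enough suspensions. Aspherical spaces are closed under mapping cones and, by telescopes, under homotopy retracts. By assumption, $\mathbb S\notin\mathcal T$.

By LF3, the mapping cone of each generator $f$ of $W$ is aspherical. So the cofibre of $\Sigma^\infty_+Nf$ lies in $\mathcal T$. A compact object in the localizing subcategory generated by a set of compact objects lies in the thick subcategory they generate [Ne]. Hence these cofibres do not generate all spectra, and some nonzero cohomology theory $E^*$ vanishes on them.

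The $E^*$-isomorphisms form a basic localizer of $\mathrm{Cat}$. It contains the generators of $W$, hence $W$. Apply Theorem 3. ∎

## Conclusion

In finite dimension, the absolute Theorem A suffices for Chiche's correspondence. In infinite dimension, continuity is exactly the missing axiom. Theorem 2 gives a condition under which it is automatic. Theorem 3 shows that it fails for a proper class of extensions whenever a nonzero cohomology theory inverts $W$.

We leave open the localizers that are inverted by no nonzero cohomology theory and whose envelope contains no sphere. Corollary 4 shows that none of them is finitely generated. Any further extension of such a localizer would have to be detected by an unstable invariant.
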